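\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{noname}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\ck}{\mathcal{K}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
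\newcommand{\fp}{\mathit{fp}}
\newcommand{\dd}{\ast\ast}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tl}{\triangleleft}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{D-Ultrafilters without $\ast$-Cogenerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek and Sousa proved that the codensity monad of the finitely presentable objects of a closed category is the monad of $D$-ultrafilters, provided that $D$ is a $\ast$-cogenerator. They asked whether every finitely presentable cogenerator will do. We answer this in the negative, both in a commutative variety of finite signature and in a Boolean topos. We replace their hypothesis by a necessary and sufficient condition. We also prove an enriched version of their theorem which needs no such hypothesis: the enriched codensity monad is always the monad of internal $D$-ultrafilters.
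\end{abstract}

\maketitle

\section{Introduction}

We determine when the codensity monad $\TT$ of the embedding $\ck_{\fp}\hookrightarrow\ck$ of finitely presentable objects is a monad of generalized ultrafilters. For sets, $\TT$ is the ultrafilter monad (Kennison and Gildenhuys \cite{KG}). For vector spaces it is double dualization (Leinster \cite{L}).

Ad\'amek and Sousa \cite{AS} found a common generalization. Let $\ck$ be complete and symmetric monoidal closed, let $D$ be a finitely presentable cogenerator, and put $X^\ast=[X,D]$. A \emph{$D$-ultrafilter} on $X$ is an element of $X^{\dd}$ which $a^{\dd}$ sends into $A\subseteq A^{\dd}$, for every $a:X\to A$ with $A$ finitely presentable. The $D$-ultrafilters form a monad $\UU$, the largest submonad of $(-)^{\dd}$ whose unit is invertible at finitely presentable objects. Their main theorem \cite[Theorem 4.5]{AS} states that $\UU\cong\TT$ if $D$ is a \emph{$\ast$-object}, which means that the morphisms $a^\ast:A^\ast\to X^\ast$ form a colimit cocone for every $X$. They pose the following problem \cite[Remark 4.10]{AS}:
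\begin{quote}
if $\ck$ is locally finitely presentable, does $\UU\cong\TT$ hold for \emph{every} finitely presentable cogenerator $D$?
\end{quote}

The answer is no. There is a degenerate reason for this: in the Boolean algebra $\ck=\cp\NN$ the object $D=\emptyset$ is a cogenerator and $X^{\dd}=X$, whereas $TX=\NN$ for infinite $X$. The real question concerns the two kinds of examples studied in \cite{AS}, commutative varieties and cartesian closed categories of structures, with a well-behaved cogenerator. We refute it in both, and the failures go in opposite directions.

\smallskip
(i) There is a commutative variety of finite signature with a finitely presentable strong cogenerator in which $\TT$ is too large. It is not a submonad of $(-)^{\dd}$ for any cogenerator whatsoever (Theorem \ref{T:variety}).

(ii) In the topos of nominal sets over the ordered set $\QQ$, which has a finitely presentable injective cogenerator, $\TT$ is too small. It is a proper submonad of $\UU$ (Theorem \ref{T:nominal}).
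\smallskip

What is true in general is an enriched statement. We call a $D$-ultrafilter \emph{internal} if it satisfies the defining condition for all generalized elements $a$ of $[X,A]$. We prove that internal ultrafilters always form the enriched codensity monad, and that this is the largest \emph{strong} submonad of $(-)^{\dd}$ whose unit is invertible at finitely presentable objects (Theorem \ref{T:enriched}). Not even a cogenerator is needed, since $D$ can be replaced by a \emph{test family}, and test families always exist. In a commutative variety every $D$-ultrafilter is internal.

For the ordinary codensity monad we give an exact criterion (Theorem \ref{T:main}). When the monoidal unit is a generator, it says that $\UU\cong\TT$ iff dualization lifts to $\TT$-algebras. This is strictly weaker than being a $\ast$-object (Example \ref{E:notstar}). With test families we obtain $\UU\cong\TT$ for modules over all commutative semirings and for $M$-sets over all commutative monoids. On the other hand, in Boolean toposes whose finitely presentable objects are closed under finite limits, the hypothesis of \cite{AS} turns out to be necessary (Theorem \ref{T:boolean}).

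\medskip
\textbf{The limit formula.} Let $\ca$ be an essentially small full subcategory of a complete category. Its codensity monad $\TT$ takes $X$ to the limit of the diagram of all $a:X\to A$ with $A\in\ca$. The limit cone $\psi_a:TX\to A$ determines the rest of the structure (see \cite{L,AS}):
\begin{equation}\label{limit}
\psi_a\cdot Th=\psi_{a\cdot h},\qquad \psi_a\cdot\eta^T_X=a,\qquad \psi_a\cdot\mu^T_X=\psi_{\psi_a}.
\end{equation}
For $A\in\ca$ the unit $\eta^T_A$ is invertible, and $Ta=\eta^T_A\cdot\psi_a$. Consequently, every unit-preserving natural transformation $j:T\to M$ into a monad satisfies
\begin{equation}\label{forced}
Ma\cdot j_X=j_A\cdot Ta=\eta^M_A\cdot\psi_a.
\end{equation}

\medskip
\textbf{Related work.} Derived subobjects and the monad $\UU$ are due to \cite{AS}. The proof of our Theorem \ref{T:enriched} is an enriched form of their arguments for Theorems 4.5 and 6.5. Their Section 5 identifies $\UU$ with the enriched codensity monad, for commutative varieties with a $\ast$-cogenerator and for three further examples. Farjoun and Ivanov \cite{FI} characterize $\TT$ as the terminal pointed endofunctor fixing the objects of $\ca$. They describe it by structured double duals and remark that such formulas have versions with internal hom-objects. Di Liberti \cite{DL} describes $\TT$ through Isbell duality. Lenke, Wittrock, Milius and Urbat \cite{LWMU} give a general sufficient condition, combining density with duality, for a monad to be a given codensity monad; see also Nickel \cite{N}. Pro-orbit-finite nominal sets, over atoms without order, are studied in \cite{BMU}. We know of no earlier solution of the problem above.

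\section{Test families}

Throughout, $(\ck,\otimes,I)$ is a complete symmetric monoidal closed category, and we suppress its associativity and unit isomorphisms. We fix an essentially small full subcategory $\ca$, closed under isomorphism, with codensity monad $\TT$. In all examples $\ca=\ck_{\fp}$.

\begin{definition}
A \emph{test family} is a set $\cD$ of objects of $\ca$ such that, for every $A\in\ca$, the morphisms from $A$ to members of $\cD$ are collectively monic.
\end{definition}

\begin{examples}
(a) A cogenerator lying in $\ca$ forms a one-element test family. This is the setting of \cite{AS}.

(b) A set of representatives of all objects of $\ca$ is a test family.

(c) Abelian groups have no finitely presentable cogenerator, but the finite cyclic groups form a test family.
\end{examples}

\begin{notation}\label{N:sharp}
We fix a test family $\cD$ and put
$$X^{\dd}=\prod_{D\in\cD}[[X,D],D].$$
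As a product of double-dualization monads \cite{K1}, this is a strong (equivalently, enriched \cite{K2}) monad. Its unit and multiplication are denoted by $\eta$ and $\mu$.

For a strong functor $S$ and a morphism $h:Z\otimes X\to B$ we write $Sh:Z\otimes SX\to SB$ for the strength followed by the image of $h$. For $Z=I$ this is the usual action on morphisms. In particular we have $h^{\dd}:Z\otimes X^{\dd}\to B^{\dd}$. It is natural in $Z$ and satisfies
\begin{equation}\label{strong}
h^{\dd}\cdot(Z\otimes\eta_X)=\eta_B\cdot h,\qquad (k\cdot(Y\otimes h))^{\dd}=k^{\dd}\cdot(Y\otimes h^{\dd})
\end{equation}
for all $k:Y\otimes B\to C$.

Given $f:Z\otimes X\to D$ with $D\in\cD$, let $f^\sharp:Z\otimes X^{\dd}\to D$ be evaluation at the transpose $Z\to[X,D]$ of $f$. By the Yoneda lemma, a morphism $w:W\to X^{\dd}$ amounts to an assignment $f\mapsto f^\sharp\cdot(Z\otimes w)$ natural in $Z$. In these terms the strong monad structure is characterized by
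\begin{equation}\label{sharp}
\begin{gathered}
f^\sharp\cdot(Z\otimes\eta_X)=f,\qquad f^\sharp\cdot(Z\otimes\mu_X)=(f^\sharp)^\sharp,\\
g^\sharp\cdot(Y\otimes h^{\dd})=(g\cdot(Y\otimes h))^\sharp\quad\text{for }g:Y\otimes B\to D.
\end{gathered}
\end{equation}
For $A\in\ca$ the unit $\eta_A$ is monic, because $g^\sharp\cdot\eta_A=g$ for all $g:A\to D$.
\end{notation}

\begin{definition}[after \cite{AS}]
The \emph{derived subobject} of $a:X\to A$, $A\in\ca$, is the preimage of $\eta_A$ under $a^{\dd}$. We denote by $u_X:UX\to X^{\dd}$ the intersection of all derived subobjects, the object of \emph{$\cD$-ultrafilters}. Thus there are unique morphisms $p_a:UX\to A$ with
$$a^{\dd}\cdot u_X=\eta_A\cdot p_a.$$
\end{definition}

\begin{proposition}\label{P:U}
The objects $UX$ form a submonad $\UU$ of $(-)^{\dd}$, the largest one whose unit is invertible at all objects of $\ca$. There is a monad morphism
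$$\gamma:\UU\to\TT\quad\text{with}\quad\psi_a\cdot\gamma_X=p_a.$$
Every monad morphism $j:\TT\to(-)^{\dd}$ has the form $j=u\cdot j'$ with $\gamma\cdot j'=\id$.
\end{proposition}

\begin{proof}
For $a:X\to A$ with $A\in\ca$ and $h:X'\to X$ we have
\begin{gather*}
a^{\dd}\cdot h^{\dd}\cdot u_{X'}=\eta_A\cdot p_{a\cdot h},\qquad a^{\dd}\cdot\eta_X=\eta_A\cdot a,\\
a^{\dd}\cdot\mu_X\cdot u_X^{\dd}\cdot u_{UX}=\mu_A\cdot(\eta_A\cdot p_a)^{\dd}\cdot u_{UX}=p_a^{\dd}\cdot u_{UX}=\eta_A\cdot p_{p_a}.
\end{gather*}
So the monad structure restricts to $U$, and it satisfies \eqref{limit} with $p$ in place of $\psi$. The $p_a$ form a cone, since $\eta$ is natural and monic on $\ca$. Hence they induce a monad morphism $\gamma$. From $u_A=\eta_A\cdot p_{\id}$ we see that $p_{\id}$ is inverse to the unit of $\UU$ at $A$.

Let $j:\mathbb S\to(-)^{\dd}$ be a monad morphism, where $\eta^S_A$ is invertible for all $A\in\ca$. Then $a^{\dd}\cdot j_X=\eta_A\cdot(\eta^S_A)^{-1}\cdot Sa$, so $j=u\cdot j'$ for some $j'$. This proves maximality. For $\mathbb S=\TT$, equation \eqref{forced} gives $p_a\cdot j'_X=\psi_a$, that is, $\gamma\cdot j'=\id$.
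\end{proof}

In particular, the monads $\UU$ and $\TT$ are isomorphic iff $\gamma$ is invertible.

\section{Internal $\cD$-ultrafilters}

\begin{definition}
For $A\in\ca$, transpose $\ev^{\dd}:[X,A]\otimes X^{\dd}\to A^{\dd}$ to a morphism $X^{\dd}\to[[X,A],A^{\dd}]$, and form the preimage of the monomorphism $[[X,A],\eta_A]$ under it. The intersection $v_X:VX\to X^{\dd}$ of these preimages is the object of \emph{internal $\cD$-ultrafilters}.
\end{definition}

Thus $w:W\to X^{\dd}$ factorizes through $VX$ iff
\begin{equation}\label{internal}
f^{\dd}\cdot(Z\otimes w)\text{ factorizes through }\eta_A\text{ for all }f:Z\otimes X\to A,\ A\in\ca.
\end{equation}
Taking $Z=I$ we get $VX\subseteq UX$.

\begin{remark}\label{R:enriched}
The \emph{enriched codensity monad} $\TT^e$ of $\ca$ is given by the $\ck$-enriched end $T^eX=\int_{A\in\ca}[[X,A],A]$, see \cite{Du,Ke}. A morphism $W\to T^eX$ is a $\ck$-natural family of morphisms $[X,A]\otimes W\to A$. By the Yoneda lemma this is the same as a \emph{parametrized cone}: an assignment of a morphism $\bar f:Z\otimes W\to A$ to every $f:Z\otimes X\to A$, $A\in\ca$, which is natural in $Z$ and satisfies
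\begin{equation}\label{cone}
\overline{g\cdot(Y\otimes f)}=g\cdot(Y\otimes\bar f)\quad\text{for all }g:Y\otimes A\to B,\ B\in\ca.
\end{equation}
We denote the universal parametrized cone by $\hat f:Z\otimes T^eX\to A$. The strong monad structure of $\TT^e$ is characterized by the equations \eqref{sharp}, with $\hat f$ in place of $f^\sharp$ and with $D$ ranging over $\ca$.
\end{remark}

\begin{theorem}\label{T:enriched}
For every test family, the objects $VX$ form a strong submonad $\VV$ of $(-)^{\dd}$ which is the enriched codensity monad of $\ca$. It is the largest strong submonad whose unit is invertible at all objects of $\ca$.
\end{theorem}

\begin{proof}
Define $i_X:T^eX\to X^{\dd}$ by
$$f^\sharp\cdot(Z\otimes i_X)=\hat f\quad\text{for all }f:Z\otimes X\to D,\ D\in\cD.$$

(i) $i$ is a morphism of strong monads. For $h:Z\otimes X\to B$ and $g:Y\otimes B\to D$ we have
\begin{equation}\label{comp}
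g^\sharp\cdot\big(Y\otimes(h^{\dd}\cdot(Z\otimes i_X))\big)=\widehat{g\cdot(Y\otimes h)}=g^\sharp\cdot\big(Y\otimes(i_B\cdot T^eh)\big).
\end{equation}
So $i$ is natural and compatible with the strengths. It preserves units, since $\hat f\cdot(Z\otimes\eta^e_X)=f$. It preserves multiplication, since
$$f^\sharp\cdot\big(Z\otimes(\mu_X\cdot i_X^{\dd}\cdot i_{T^eX})\big)=(\hat f)^\sharp\cdot(Z\otimes i_{T^eX})=\hat{\hat f}=f^\sharp\cdot\big(Z\otimes(i_X\cdot\mu^e_X)\big).$$

(ii) $i_X$ is monic and factorizes through $v_X$. Let $h:Z\otimes X\to A$ with $A\in\ca$. By \eqref{cone}, the middle term of \eqref{comp} equals $g\cdot(Y\otimes\hat h)=g^\sharp\cdot(Y\otimes(\eta_A\cdot\hat h))$. As $g$ is arbitrary,
$$h^{\dd}\cdot(Z\otimes i_X)=\eta_A\cdot\hat h.$$
Thus $i_X$ satisfies \eqref{internal}. Moreover, $\eta_A$ is monic, so for $k:W\to T^eX$ the composite $i_X\cdot k$ determines all $\hat h\cdot(Z\otimes k)$. Hence it determines $k$.

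(iii) $v_X$ factorizes through $i_X$. For $f:Z\otimes X\to A$ define $\bar f:Z\otimes VX\to A$ by
$$\eta_A\cdot\bar f=f^{\dd}\cdot(Z\otimes v_X).$$
This is natural in $Z$. For $g:Y\otimes A\to B$ with $B\in\ca$, the equations \eqref{strong} give
$$\eta_B\cdot\overline{g\cdot(Y\otimes f)}=g^{\dd}\cdot\big(Y\otimes(\eta_A\cdot\bar f)\big)=\eta_B\cdot g\cdot(Y\otimes\bar f).$$
So we have a parametrized cone, and there is $k:VX\to T^eX$ with $\hat f\cdot(Z\otimes k)=\bar f$. If $A=D\in\cD$, composing the definition of $\bar f$ with $\id_D^\sharp$ yields $\bar f=f^\sharp\cdot(Z\otimes v_X)$. Therefore $i_X\cdot k=v_X$.

(iv) By (i)--(iii), $\VV$ is a strong submonad isomorphic to $\TT^e$. Its unit is invertible on $\ca$, since $A\subseteq VA\subseteq UA=A$. If $j:\mathbb S\to(-)^{\dd}$ is any strong submonad with this property, then
$$f^{\dd}\cdot(Z\otimes j_X)=j_A\cdot Sf=\eta_A\cdot(\eta^S_A)^{-1}\cdot Sf$$
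for all $f:Z\otimes X\to A$, $A\in\ca$. So $j_X$ satisfies \eqref{internal}.
\end{proof}

\begin{proposition}\label{P:UV}
Suppose that $\ck$ has a strong generator $\ch$ with $[H,A]\in\ca$ for all $H\in\ch$ and $A\in\ca$. Then $\UU=\VV$.
\end{proposition}

\begin{proof}
We must show that the transpose $[X,A]\to[UX,A^{\dd}]$ of $\ev^{\dd}\cdot([X,A]\otimes u_X)$ factorizes through the monomorphism $[UX,\eta_A]$. This can be tested on a strong generator. So it suffices to verify \eqref{internal} for $w=u_X$ and $Z=H\in\ch$. Write $f:H\otimes X\to A$ as $\ev\cdot(H\otimes a)$ with $a:X\to[H,A]$. The codomain of $a$ lies in $\ca$, hence
$$f^{\dd}\cdot(H\otimes u_X)=\ev^{\dd}\cdot\big(H\otimes(\eta_{[H,A]}\cdot p_a)\big)=\eta_A\cdot\ev\cdot(H\otimes p_a).\qedhere$$
\end{proof}

Recall that a finitary variety is \emph{commutative} if each basic operation $\sigma:A^n\to A$ is a homomorphism. It is then closed, $[X,A]$ being the algebra of homomorphisms with pointwise operations. The unit $I$ is free on one generator, so Proposition \ref{P:UV} applies with $\ch=\{I\}$.

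\begin{corollary}\label{C:var}
In every commutative variety, and for every test family, $\UU$ is the enriched codensity monad of the finitely presentable algebras.
\end{corollary}

\section{The codensity monad of the embedding $\ca\hookrightarrow\ck$}

\begin{theorem}\label{T:main}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\TT$ is isomorphic to a submonad of $(-)^{\dd}$;
\item[(b)] for each $D\in\cD$ the functor $[-,D]:\ck^{\op}\to\ck$ lifts to the category of $\TT$-algebras.
\end{enumerate}
In {\rm(b)} it suffices to lift the restriction to a small dense full subcategory.

The morphism $\gamma:\UU\to\TT$ is invertible iff it is monic and these conditions hold. It is monic whenever $\ck$ has a generating set of objects $G$ with $[G,D]\in\ca$ for all $D\in\cD$, in particular whenever $I$ is a generator.
\end{theorem}

\begin{proof}
(i) Liftings of a right adjoint to $\TT$-algebras correspond bijectively to monad morphisms from $\TT$ to the induced monad \cite{Du,St}. The right adjoint $[-,D]$ induces the monad $[[-,D],D]$. So (b) says that there is a monad morphism $\TT\to(-)^{\dd}$. By Proposition \ref{P:U}, any such morphism is monic and makes $\gamma$ a split epimorphism. This proves the equivalence and the criterion for invertibility.

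(ii) Let a lifting be given on a small dense full subcategory $\ch$. Every object $[Z,D]$ is the limit of the objects $[H,D]$, indexed by $h:H\to Z$ with $H\in\ch$. The forgetful functor of $\TT$-algebras creates limits. So $[Z,D]$ has a unique algebra structure making all $[h,D]$ homomorphisms. For $k:Z\to Z'$ the composites $[h,D]\cdot[k,D]=[k\cdot h,D]$ are homomorphisms, hence so is $[k,D]$.

(iii) We have $a^{\dd}\cdot u_X=\eta_A\cdot\psi_a\cdot\gamma_X$. Thus $\gamma_X$ is monic if the morphisms $a^{\dd}$ are collectively monic. This holds if, for each $D$, the morphisms $[a,D]$ are collectively epic. Now every morphism $G\to[X,D]$ factorizes through $[a,D]$, where $a:X\to[G,D]$ is its transpose (as in \cite[Proposition 2.7]{AS}). This proves the last statement.
\end{proof}

\begin{remark}
If $D$ is a $\ast$-object, the morphisms $a^{\dd}$ form a limit cone. Then $\gamma$ is monic by (iii), and the cone $\eta_A\cdot\psi_a$ induces a section of $\gamma$. This is how \cite[Theorem 4.5]{AS} fits into the present scheme.
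\end{remark}

\begin{corollary}\label{C:dense}
If $\ck$ has a small dense full subcategory $\ch$ with $[H,A]\in\ca$ for all $H\in\ch$ and $A\in\ca$, then $\VV=\UU\cong\TT$.
\end{corollary}

Indeed, the objects of $\ca$ are $\TT$-algebras via $(\eta^T_A)^{-1}$, and all morphisms between them are homomorphisms. So Theorem \ref{T:main} and Proposition \ref{P:UV} apply. This treats at once the posets, graphs and relational structures of \cite[Section 5]{AS}.

In a variety, an element of $TX$ is a \emph{compatible family} $\xi$. It consists of elements $\xi_a\in A$, one for each $a:X\to A$ with $A$ finitely presentable, such that $\xi_{k\cdot a}=k(\xi_a)$ for all $k:A\to B$ in $\ck_{\fp}$.

\begin{theorem}\label{T:comm}
In a commutative variety $\gamma_X$ is injective. Its image consists of those compatible families for which
\begin{equation}\label{additive}
\xi_{\sigma(a_1,\dots,a_n)}=\sigma(\xi_{a_1},\dots,\xi_{a_n})
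\end{equation}
holds for all basic operations $\sigma$ and all $a_i:X\to A$, $A\in\ck_{\fp}$.

Hence the validity of $\UU\cong\TT$ does not depend on the test family. It holds if, for some test family $\cD$, the power $D^n$ is finitely presentable whenever $D\in\cD$ and $n\ge2$ is the arity of a basic operation.
\end{theorem}

\begin{proof}
Injectivity follows from Theorem \ref{T:main}. Applying homomorphisms $A\to D$ to both sides, we see that \eqref{additive} holds for all $A$ iff it holds for $A\in\cD$.

An element $\Phi$ of $X^{\dd}$ is a family of homomorphisms $\Phi_D:[X,D]\to D$. It lies in $UX$ and has image $\xi$ iff $\Phi_D(g\cdot a)=g(\xi_a)$ for all $a:X\to A$ and $g:A\to D$. This means that $\Phi_D(a)=\xi_a$ for all $a:X\to D$. Such a $\Phi$ exists iff the maps $a\mapsto\xi_a$ from $[X,D]$ to $D$ are homomorphisms.

If $D^n$ is finitely presentable, then compatibility with the projections gives $\xi_{\langle a_1,\dots,a_n\rangle}=(\xi_{a_1},\dots,\xi_{a_n})$. Compatibility with $\sigma:D^n\to D$ then gives \eqref{additive}. No assumption is needed for $n=1$. Nor is one needed for $n=0$, since in the presence of a constant the one-element algebra is initial.
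\end{proof}

\begin{examples}\label{E:good}
We have $\UU\cong\TT$, for every test family, in the following varieties.

(a) Modules over any commutative ring or semiring. Here finite products are coproducts.

(b) $M$-sets for any commutative monoid $M$, since all operations are unary. This includes algebras with one unary operation, which have no $\ast$-cogenerator \cite[Example 2.10]{AS}.

(c) Commutative varieties of finite signature whose finitely presentable algebras are residually finite. Here the finite algebras form a test family.
\end{examples}

\begin{example}\label{E:notstar}
A single finitely presentable cogenerator can satisfy $\UU\cong\TT$ without being a $\ast$-object. Consider the commutative variety of semilattices $(A,\vee)$, with no constant, equipped with an automorphism $t$ such that $x\le tx$.

The chain $\overline\ZZ=\ZZ\cup\{\pm\infty\}$ with $tn=n+1$ is presented by generators $b\le g\le c$ with $tb=b$ and $tc=c$. It is a cogenerator: if $x\not\le y$, the homomorphism $v\mapsto\inf\{n\mid v\le t^ny\}$ separates $x$ from $y$. Its square is the pushout of two copies of $\{-\infty\}\hookrightarrow\overline\ZZ$, and so is finitely presentable. By Theorem \ref{T:comm}, $\UU\cong\TT$ holds for every test family.

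Let $D$ be obtained by placing a further copy of $\ZZ$ below $\overline\ZZ$. This is again a finitely presentable cogenerator. Let $X=\ZZ^2$, with projections $\pi_1,\pi_2$ into the lower copy, and put
$$N_i=\{f\in X^\ast\mid f\le t^n\pi_i\text{ for some }n\}\qquad(i=1,2).$$
These are down-closed subalgebras of $X^\ast$. Let $\Phi:X^\ast\to\{0<1\}$ take the value $0$ precisely on $N_1\cup N_2$, where $t$ acts trivially on $\{0<1\}$. It is not a homomorphism, since $\Phi(\pi_1\vee\pi_2)=1$.

However, $\Phi\cdot a^\ast$ is a homomorphism for every $a:X\to A$ with $A$ finitely presentable, because the image of $a^\ast$ cannot meet both $N_1$ and $N_2$. Indeed, suppose $h_1\cdot a\in N_1$ and $h_2\cdot a\in N_2$. Every element of $A$ is a finite join of shifts of finitely many generators. So $h_1-h_2$ is bounded on the elements which both maps send into the lower copy of $\ZZ$. Hence $h_1a(x,y)\le\min(x,y)+k$ for a constant $k$. But then
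$$h_1a(0,0)=h_1a(0,-m)\vee h_1a(-m,0)\le k-m\quad\text{for all }m\in\NN,$$
which is absurd. The only function through which the cocone $(\Phi\cdot a^\ast)$ factorizes is $\Phi$, since $f=f^\ast(\id_D)$. Thus $D$ is not a $\ast$-object.
\end{example}

\section{A commutative variety where the codensity monad is too large}\label{S:variety}

Let $R=\{0\}\cup\{t^n\mid n\in\ZZ\}\cup\{\top\}$ be the lattice with least element $0$, greatest element $\top$, and the powers $t^n$ pairwise incomparable. We multiply powers as usual, with $1=t^0$, and put $0r=0$ for all $r$ and $\top r=\top$ for $r\ne0$. With $\vee$ as addition, $R$ is a commutative semiring. It is the flat extension of the group $\ZZ$ (see e.g.\ \cite{J}) with a zero adjoined, and it is generated by $t$ and $t^{-1}$. Its modules are join-semilattices. An \emph{ideal} of a module is a nonempty down-set closed under binary joins.

\begin{definition}
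Let $\ck$ be the variety with a constant $0$, unary operations $e,t,t^{-1}$ and binary operations $\vee,\tl$, subject to the following equations.
\begin{enumerate}
\item[(K1)] $eex=ex$. Each $\sigma\in\{0,t,t^{-1},\vee\}$ satisfies
$$\sigma(x_1,\dots,x_n)=e\sigma(x_1,\dots,x_n)=\sigma(ex_1,\dots,ex_n),$$
and these operations make the image of $e$ an $R$-module.
\item[(K2)] $x\tl y=x\tl ey$, \ $x\tl0=x$, \ $(x\tl y)\tl z=x\tl(y\vee z)$.
\item[(K3)] $e(x\tl y)=ex=ex\tl y$.
\item[(K4)] $x\tl\top x=x$, where $\top x=x\vee tx$.
\end{enumerate}
\end{definition}

Thus an algebra $A$ retracts onto a module $A_0=e[A]$, and the monoid $(A_0,\vee,0)$ acts on $A$. Every module is an algebra with $ex=x=x\tl y$, and $e:A\to A_0$ is a homomorphism.

The variety is commutative. Indeed, if one of two basic operations differs from $\tl$, then both sides of their interchange law are unchanged when $e$ is applied to all variables. So the law can be checked in $A_0$, where all operations are linear. And $(x\tl y)\tl(z\tl w)=x\tl(y\vee z)$ is symmetric in $y$ and $z$.

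\begin{lemma}\label{L:ell}
For every ideal $J$ of an $R$-module $M$ there is a unique linear map $\ell_J:M\to R$ such that
$$rv\in J\iff r\,\ell_J(v)\le1\qquad(r\in R,\ v\in M).$$
\end{lemma}

\begin{proof}
The ideals of $R$ are $\{0\}$, $\{0,t^n\}$ and $R$. Each has the form $\{r\mid r\rho\le1\}$ for a unique $\rho$, namely $\top$, $t^{-n}$ and $0$, respectively. Let $\ell_J(v)$ be the element belonging to the ideal $\{r\mid rv\in J\}$. Linearity follows from uniqueness. For example, $r(v\vee w)\in J$ holds iff $rv,rw\in J$, that is, iff $r(\ell_J(v)\vee\ell_J(w))\le1$.
\end{proof}

\begin{notation}
Let $D=R\cup\{s\}$ be the algebra with $D_0=R$, $es=0$ and
$$s\tl r=\begin{cases}s&\text{if }r\le1,\\ 0&\text{otherwise}\end{cases}\qquad(r\in R).$$
The equations (K1)--(K4) determine the remaining values and are readily checked.
\end{notation}

\begin{proposition}\label{P:cog}
$D$ is a finitely presentable strong cogenerator of $\ck$.
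\end{proposition}

\begin{proof}
(i) $D$ is presented by generators $z$ (standing for $1$) and $s$ with the relations
$$ez=z,\qquad es=0,\qquad s\tl z=s,\qquad s\tl\top z=0.$$
Indeed, given such elements of an algebra, the map $r\mapsto rz$, $s\mapsto s$ is a homomorphism. The only point to check is the case $r\not\le1$, where $s\tl rz=(s\tl z)\tl rz=s\tl\top z=0$.

(ii) To every $x\in A\setminus A_0$ we assign a homomorphism $h_x:A\to D$. Put
$$J_x=\{v\in A_0\mid x\tl v=x\},\qquad P_x=\{y\in A\mid y\tl v=x\text{ for some }v\in A_0\}.$$
By (K2), $J_x$ is an ideal, and for $w\in A_0$ we have
\begin{equation}\label{Px}
y\tl w\in P_x\iff y\in P_x\text{ and }w\in J_x.
\end{equation}
Indeed, $y\tl(w\vee v)=x$ implies $y\in P_x$ and $x\tl w=x$. Conversely, $y\tl v=x=x\tl w$ implies $(y\tl w)\tl v=x$.

By (K3), $P_x$ is disjoint from $A_0$, and $ey=ex$ for $y\in P_x$. Write $\ell=\ell_{J_x}$. By (K4), $\top x\in J_x$, so $\ell(ex)=0$. Define
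$$h_x(y)=s\ \text{ for }y\in P_x,\qquad h_x(y)=\ell(ey)\ \text{ otherwise.}$$
Then $e\cdot h_x=\ell\cdot e=h_x\cdot e$, so $h_x$ preserves $e$ and the module operations. It preserves $\tl$ by \eqref{Px}, because $w\in J_x$ iff $\ell(w)\le1$.

(iii) $D$ is a cogenerator. Let $x\ne y$ in $A$. If $ex\ne ey$, say $ex\not\le ey$, then $\ell_J\cdot e$ separates them for $J={\downarrow}ey$. If $ex=ey$, we may assume $x\notin A_0$. Then $h_x$ separates them unless $y\in P_x$. In that case $y\notin A_0$, and $h_y$ separates them unless $x\in P_y$. But $x=y\tl w$ and $y=x\tl v$ would give $v\vee w\in J_x$, hence $v\in J_x$ and $y=x$.

(iv) Finally, epimorphisms are surjective, so that every monomorphism is strong. Let $B$ be a proper subalgebra of $A$. If there is $w\in A_0\setminus B$, put $J={\downarrow}w$ and let $J'$ be the down-closure of $J\cap B$ in $A_0$. Then $\ell_J\cdot e$ and $\ell_{J'}\cdot e$ agree on $B$ and differ at $w$. If $A_0\subseteq B$, choose $x\notin B$. Then $P_x\cap B=\emptyset$, so $h_x$ and $\ell_{J_x}\cdot e$ agree on $B$ and differ at $x$.
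\end{proof}

Fix a nonprincipal ultrafilter on the positive integers; ``almost all'' refers to it. For a sequence in $D$ put $\lim d_n=d$ if $d_n=d$ for almost all $n$, and $\lim d_n=\top$ if there is no such $d$.

\begin{lemma}\label{L:lim}
Let $A$ be a finitely generated algebra.
\begin{enumerate}
\item[(a)] The operation $e$ takes only finitely many values on $A\setminus A_0$.
\item[(b)] For every sequence $(y_n)$ in $A$ there is a unique element $\lim y_n$ of $A$ with $h(\lim y_n)=\lim h(y_n)$ for all $h:A\to D$.
\end{enumerate}
Homomorphisms between finitely generated algebras preserve these limits, and a sequence almost always equal to $y$ has limit $y$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_k$ generate $A$. Then the module $A_0$ is generated by the elements $eg_j$, and $A=A_0\cup\bigcup_i(g_i\tl A_0)$. This gives (a). Uniqueness in (b) and the final statement hold because $D$ is a cogenerator.

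For existence, consider the ideal $J$ of those sequences in $R$ with $r_n\le1$ for almost all $n$. For $r\ne0$ the set $\{\rho\mid r\rho\le1\}$ is finite, and therefore $\ell_J((r_n))=\lim r_n$. So $\lim$ is linear on sequences in $R$, and $\lim r_n\le1$ iff $r_n\le1$ for almost all $n$. The latter implies
\begin{equation}\label{tllim}
d\tl\lim r_n=\lim(d\tl r_n)\quad\text{for all }d\in D.
\end{equation}
A sequence $v_n=\bigvee_jr_{nj}\,eg_j$ in $A_0$ has, by linearity, the limit $v=\bigvee_j(\lim_nr_{nj})\,eg_j$. By \eqref{tllim} the sequence $g_i\tl v_n$ has the limit $g_i\tl v$. Every sequence in $A$ agrees almost always with one of these two types.
\end{proof}

\begin{theorem}\label{T:variety}
In the commutative variety $\ck$, with the finitely presentable cogenerator $D$, the morphism $\gamma:\UU\to\TT$ is not invertible. Moreover, there is no cogenerator $D'$, finitely presentable or not, admitting a unit-preserving natural transformation $T\to[[-,D'],D']$.
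\end{theorem}

\begin{proof}
Let $X$ be the subalgebra of $D^2$ consisting of the elements
$$\underline r=(0,r)\quad(r\in R)\qquad\text{and}\qquad x_n=(s,t^n)\quad(n\ge1).$$
It is indeed a subalgebra: the operations other than $\tl$ take values in $\{0\}\times R$, and $x\tl y=x$ for all $x,y\in X$.

Call $a:X\to A$ \emph{degenerate} if $a(\underline1)=a(\underline\top)$. For $A$ finitely presentable put
$$\xi_a=\begin{cases}\lim a(x_n)&\text{if $a$ is degenerate,}\\ a(\underline1)&\text{otherwise.}\end{cases}$$

(i) The family $\xi$ is compatible. Let $k:A\to B$ be a morphism of $\ck_{\fp}$ and put $b=k\cdot a$. If $a$ is degenerate, so is $b$, and $\xi_b=k(\xi_a)$ by Lemma \ref{L:lim}. If neither is degenerate, this equation is trivial.

Suppose that $b$ is degenerate and $a$ is not. The elements $ea(x_n)=a(\underline{t^n})$ are pairwise distinct. Indeed, $a(\underline{t^n})=a(\underline{t^m})$ with $n\ne m$ gives $a(\underline{t^n})=a(\underline\top)$ by taking the join, and multiplication by $t^{-n}$ then makes $a$ degenerate. By Lemma \ref{L:lim}(a), $a(x_n)\in A_0$ for all but finitely many $n$. For those $n$ we have $a(x_n)=a(\underline{t^n})$, so
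$$b(x_n)=t^nb(\underline1)=t^nb(\underline\top)=b(\underline\top)=b(\underline1).$$
Hence $\xi_b=b(\underline1)=k(\xi_a)$.

(ii) Consider the projections $\pi_1,\pi_2:X\to D$. The first is degenerate and the second is not, so $\xi_{\pi_1}=s$ and $\xi_{\pi_2}=1$. The homomorphism $\pi_1\tl\pi_2$ is constantly $0$, because $s\tl t^n=0$ for $n\ge1$. Thus
$$\xi_{\pi_1\tl\pi_2}=0\ne s=\xi_{\pi_1}\tl\xi_{\pi_2}.$$
By Theorem \ref{T:comm}, $\xi$ is not in the image of $\gamma_X$.

(iii) Let $j:T\to[[-,D'],D']$ be natural and unit-preserving. By \eqref{forced}, the homomorphism $\Phi=j_X(\xi):[X,D']\to D'$ satisfies $\Phi(h\cdot a)=h(\xi_a)$ for all $a:X\to D$ and $h:D\to D'$. Therefore
$$h(0)=\Phi(h\pi_1\tl h\pi_2)=\Phi(h\pi_1)\tl\Phi(h\pi_2)=h(s\tl1)=h(s)$$
for all $h$. So $D'$ is not a cogenerator.
\end{proof}

\begin{remark}
By Corollary \ref{C:var}, the ordinary and the enriched codensity monads of this variety differ. Our axioms include the infinitely many equations $x\vee t^nx=\top x$ ($n\ge1$). We do not know whether a finitely based commutative variety can serve as a counterexample.
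\end{remark}

\section{Boolean toposes}

In this section $\ck$ is a topos with its cartesian closed structure, and $\cD=\{D\}$. We first prove a converse of the theorem of Ad\'amek and Sousa. We use their Proposition 2.7: $D$ is a $\ast$-object if the objects of some dense full subcategory have finitely presentable duals.

\begin{theorem}\label{T:boolean}
Let $\ck$ be a locally finitely presentable Boolean topos such that $\ck_{\fp}$ is closed under finite limits. For a finitely presentable cogenerator $D$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\gamma$ is invertible;
\item[(b)] $\gamma$ is monic;
\item[(c)] $H^\ast$ is finitely presentable whenever $H$ is;
\item[(d)] $D$ is a $\ast$-object.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (c)$\Rightarrow$(d)$\Rightarrow$(a) are \cite[Proposition 2.7 and Theorem 4.5]{AS}, and (a)$\Rightarrow$(b) is trivial. Assume (b), with $\ck$ nontrivial. For a non-initial object $O$, the two composites $O\to1\rightrightarrows1+1$ are distinct, so they are separated by a morphism $1+1\to D$. Hence $D$ has a global element, and there are at least two morphisms $O\to D$.

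Let $H$ be finitely presentable. Then $X=H^\ast$ has a global element $x$. Every subobject of a finitely presentable object $A$ is the equalizer of two morphisms $A\to1+1$, and so is finitely presentable. Taking images, we see that each $a:X\to A$ factorizes through a finitely presentable quotient of $X$, and that these quotients are codirected. Their duals form a directed family of subobjects of $X^\ast$. Let $N$ be its union and write $X^\ast=N+O$.

Suppose that $O$ is not initial. Then some $\Phi:X^\ast\to D$ agrees with the evaluation $\Phi_x$ at $x$ on $N$, but not on $O$. Regard $\Phi$ and $\Phi_x$ as global elements of $X^{\dd}$. Since every $a^\ast$ factorizes through $N$,
$$a^{\dd}\cdot\Phi=a^{\dd}\cdot\Phi_x=\eta_A\cdot a\cdot x\quad\text{for all }a:X\to A,\ A\in\ck_{\fp}.$$
So both lie in $UX$, and $\gamma_X$ merges them. This contradicts (b).

Thus $X^\ast=H^{\dd}$ is the directed union of the subobjects $A^\ast$. As $H$ is finitely presentable, $\eta_H=a^\ast\cdot k$ for some $a:H^\ast\to A$ and $k:H\to A^\ast$. Transposing, we get $\id_{H^\ast}=k'\cdot a$, where $k':A\to H^\ast$ is the transpose of $k$. So $H^\ast$ is a retract of $A$, which proves (c).
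\end{proof}

\begin{example}\label{E:nominal}
Let $\ck$ be the category of \emph{ordered nominal sets} \cite{BKL}. Its objects are the actions of the automorphism group of $(\QQ,\le)$ in which every element $x$ is \emph{supported} by a finite set $C\subseteq\QQ$, that is, fixed by the pointwise stabilizer of $C$. Morphisms are the equivariant maps. This is a Boolean Grothendieck topos \cite[Section III.9]{MM}. The exponential $[X,Y]$ consists of the finitely supported functions, and a limit consists of the finitely supported elements of the limit of the underlying sets.

Every element $x$ has a least support $\supp x$, see \cite{BKL}. Finite chains are rigid, so $\supp$ maps each orbit isomorphically onto the set $\QQ_n$ of all $n$-element subsets of $\QQ$, for some $n$. The objects with finitely many orbits are therefore closed under finite limits. In particular, an orbit has only finitely many quotients. It follows that these objects are precisely the finitely presentable ones, and that $\ck$ is locally finitely presentable. We write $X_C$ for the set of elements supported by $C$. It is finite if $X$ is finitely presentable.

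The object
$$D=\QQ+1+1$$
is a finitely presentable cogenerator. Indeed, different orbits are separated by maps into $1+1$. Two elements of one orbit are separated by taking, for a suitable $i$, the $i$-th smallest element of the support, and sending all other orbits to a fixed point. Since subobjects are complemented and $D$ has a fixed point, $D$ is also injective.
\end{example}

\begin{theorem}\label{T:nominal}
For ordered nominal sets and $D=\QQ+1+1$, the codensity monad $\TT$ is isomorphic to $\VV$, and $\VV$ is a proper submonad of $\UU$. The set $TX$ can be identified with the set $\beta X$ of all ultrafilters on $X$ that contain $X_C$ for some finite $C$.
\end{theorem}

\begin{proof}
The object $[\QQ,D]$ has infinitely many orbits, as it contains the characteristic functions of all finite sets. By Theorem \ref{T:boolean}, $\gamma$ is not monic. It remains to show that its restriction to $\VV$ is invertible and to identify $TX$.

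An element $\Phi\in X^{\dd}$ lies in $VX$ iff for every finitely supported function $f:X\to A$, $A\in\ck_{\fp}$, there is a (necessarily unique) $\Phi_f\in A$ with
$$\Phi(g\cdot f)=g(\Phi_f)\quad\text{for all }g\in[A,D].$$
Let $\cf\in\beta X$ contain $X_C$. Each such $f$ takes finitely many values on $X_C$, so it has a limit $\lim_\cf f\in A$. The function $\Phi^\cf:[X,D]\to D$ given by $g\mapsto\lim_\cf g$ is supported by $C$. It lies in $VX$, with $\Phi^\cf_f=\lim_\cf f$. We thus have maps
$$\beta X\longrightarrow VX\xrightarrow{\ \gamma_X\ }TX.$$
We prove that the first one is surjective and that the composite is bijective. Given a set $C$ of $n$ elements, we use the equivariant map
$$m:X\to\QQ_0+\dots+\QQ_{n+1}$$
which takes $x$ to the set of the $n+1$ smallest elements of $\supp x$, or to all of $\supp x$ if it has fewer. Observe that $x\in X_C$ iff $m(x)\subseteq C$, and in that case $m(x)=\supp x$.

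(i) Let $\Phi\in VX$ be supported by $C$. By uniqueness, $\Phi_{k\cdot f}=k(\Phi_f)$ for every finitely supported $k:A\to B$, $B\in\ck_{\fp}$. Comparing the characteristic function of the image of $f$ with a constant function, we conclude that $\Phi_f$ lies in the image of $f$. Apply this to $\langle f,m\rangle$ to get $x\in X$ with $f(x)=\Phi_f$ and $m(x)=\Phi_m$. Since $m$ is equivariant, $\Phi_m$ is supported by $C$, that is, $\Phi_m\subseteq C$. Hence $x\in X_C$.

So the sets $X_C\cap f^{-1}(\Phi_f)$ are nonempty. They are closed under binary intersections, as one sees by pairing. Any ultrafilter $\cf$ containing all of them satisfies $\Phi^\cf=\Phi$.

(ii) Let $\xi\in TX$ be supported by $C$. The argument of (i), with $f$ ranging over equivariant maps only and with $\xi_f$ in place of $\Phi_f$, yields $\cf\in\beta X$ with $\xi_f=\lim_\cf f$ for all these $f$. So the composite is surjective.

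(iii) Any two members of $\beta X$ contain a common set $X_C$. Given $Y\subseteq X_C$, define an equivariant map $c$ from $X$ to the finite set $\cp\cp C$, with trivial action, by
$$c(x)=\{\supp y\mid y\in Y\text{ lies in the orbit of }x\}.$$
As $\supp$ is injective on each orbit, an element $x\in X_C$ lies in $Y$ iff $m(x)\in c(x)$. So for $\cf\ni X_C$ we have $Y\in\cf$ iff $\lim_\cf m\in\lim_\cf c$. Thus $\cf$ is determined by its image in $TX$.
\end{proof}

\begin{noname}
The table collects our examples for $\ca=\ck_{\fp}$. In each row $\VV$ is the enriched codensity monad, by Theorem \ref{T:enriched}.

\medskip
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Category & The three monads & Reference\\
\hline\hline
sets, posets, graphs & $\VV=\UU\cong\TT$ & Corollary \ref{C:dense}\\
\hline
modules, $M$-sets (commutative case) & $\VV=\UU\cong\TT$ & Examples \ref{E:good}\\
\hline
any commutative variety & $\VV=\UU\subseteq\TT$ & Theorem \ref{T:comm}\\
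\hline
the variety of Section \ref{S:variety} & $\VV=\UU\subsetneq\TT$ & Theorem \ref{T:variety}\\
\hline
ordered nominal sets, $D=\QQ+1+1$ & $\TT\cong\VV\subsetneq\UU$ & Theorem \ref{T:nominal}\\
\hline
\end{tabular}
\end{center}
\end{noname}

\end{document}
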